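\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Maximizers for the Critical Strichartz Inequality on the Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide, for all but finitely many $B>0$, whether the mass-critical $L^4$ Strichartz inequality on $[0,B]\times\R\times\T$ has a maximizer. It has one whenever $B\notin\pi\N$, and has none when $B$ is a large multiple of $\pi$. The best constant always exceeds the Euclidean one, and we give a necessary and sufficient condition for the precompactness of maximizing sequences. As a consequence, the two-dimensional cubic dispersion-managed Schr\"odinger equation, which has no ground states on the plane, has stable sets of ground states on every nonresonant cylinder. We also prove that on the torus $\T$ maximizers exist for short times at every exponent $2<p<6$.
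\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\Z$, let $M=\R\times\T$, and let $T_t=e^{it\Delta}$ be the Schr\"odinger group on $L^2(M)$. Takaoka and Tzvetkov \cite{TT} proved that for every $B>0$ there is a constant $J_B$ such that
\begin{equation}\label{TT}
\int_0^B\int_M|T_tf|^4\,dz\,dt\le J_B\|f\|_{L^2(M)}^4
\end{equation}
for all $f\in L^2(M)$. We take $J_B$ to be the smallest such constant, and call $f\neq0$ a maximizer if it gives equality. Our main result is that maximizers exist for every $B\notin\pi\N$, and do not exist for $B=N\pi$ when $N$ is a sufficiently large integer.

The same question has been studied on three neighboring spaces. On $\R$, Kunze \cite{K} proved that maximizers exist for every $B$; see \cite{CHL} for other nonlinearities. On $\T$, Adekoya and Albert \cite{AA} found a sharp condition for the precompactness of maximizing sequences. They verified it, with computer assistance, for $B$ up to about $2.6$, and showed that there is no maximizer for $B\in\pi\N$. In both of these problems the exponent $4$ is subcritical. On $\R^2$ it is critical. There the best constant on any time interval is the value $1/4$ found by Foschi \cite{F} and by Hundertmark and Zharnitsky \cite{HZ}, and on a bounded interval it is not attained (Stanislavova \cite{S}). We know of no earlier result on maximizers for \eqref{TT}.

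On the cylinder, the critical and the periodic losses of compactness are both present. A maximizing sequence may shrink to a point, in which case it sees the constant of $\R^2$. It may also spread over many periodic modes, in which case it sees a multiple of the constant of $\R$. We show that these are the only obstructions, and then compare $J_B$ with each of the two levels. Strict inequalities of this kind govern other critical problems \cite{BN,FLS}. Here both come from a logarithm. A narrow Gaussian gains a logarithmic factor after it wraps around the cylinder. A periodic Gaussian which focuses just after time $0$ gains one from the jumps of the indicator function of $[0,B]$. When $B\in\pi\N$ the two jumps cancel, and for large $B$ a quantitative form of this cancellation excludes maximizers.

The compactness argument follows the scheme of Lions \cite{L}, as used in \cite{K,AA}. The separation of resonant terms in Lemma \ref{decomp} and the tail bound in Lemma \ref{sums} are adapted from \cite{AA}. Lemma \ref{twobody} combines the measure estimate of \cite{TT} with the sharp Cauchy--Schwarz argument of \cite{F}. The recursion in Lemma \ref{line} is modeled on one of Hundertmark and Lee \cite{HL}.

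We also return to $\T$ and remove the restriction to the exponent $4$. Deng, Fan, Guo, Guo and Luo \cite{DF} recently proved that the $L^p$ Strichartz inequality on $\T$ holds without loss for all $p<6$, extending Bourgain's theorem for $p\le4$ \cite{Bo}. We prove that each of these inequalities has maximizers on short time intervals.

Some questions are not settled here. Finitely many multiples of $\pi$ remain undecided for \eqref{TT}, and we have no explicit bound on their number. Our result for general $p$ on $\T$ says nothing about long times, and none of our results covers $\T^d$ with $d\ge2$.

Section 2 states the results and Section 3 collects preliminary lemmas. The precompactness criterion is proved in Section 4, existence in Section 5, and nonexistence in Section 6. Section 7 treats general exponents on $\T$, and Section 8 gives the application to dispersion management.

\section{Notation and statement of main results}

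Points of $M$ are written $z=(x,y)$, and frequencies $\zeta=(\xi,k)\in\widehat M=\R\times\Z$. The measure $d\zeta$ is the product of Lebesgue measure and counting measure. Unlabeled norms are $L^2$ norms. For $f\in L^2(M)$ we write
$$
f(z)=\frac1{\sqrt{2\pi}}\sum_{k\in\Z}f_k(x)e^{iky}=\frac1{2\pi}\int_{\widehat M}\hat f(\zeta)e^{i\zeta\cdot z}\,d\zeta,
$$
so that $\|f\|^2=\sum_k\|f_k\|^2=\|\hat f\|^2$. Let $S_t=e^{it\partial_x^2}$ on $L^2(\R)$, and define
$$
W_B(f)=\int_0^B\!\!\int_M|T_tf|^4,\qquad V_B(\phi)=\int_0^B\!\!\int_\R|S_t\phi|^4,\qquad K_B=\sup_{\|\phi\|=1}V_B(\phi).
$$
Thus $J_B=\sup_{\|f\|=1}W_B(f)$, and scaling gives $K_B=K_1B^{1/2}$. The functional $W_B$ is invariant under translations and under the boosts $f\mapsto e^{i\zeta\cdot z}f$, $\zeta\in\widehat M$. A maximizing sequence is a sequence of unit vectors $f_n$ with $W_B(f_n)\to J_B$.

\begin{thm}\label{crit}
Let $B>0$.
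\begin{itemize}
\item[(i)] If $J_B>K_B/\pi$, then every maximizing sequence has a subsequence which, after translations and boosts, converges in $L^2(M)$ to a maximizer.
\item[(ii)] One always has $J_B\ge K_B/\pi$ and $J_B>1/4$.
\item[(iii)] If $J_B=K_B/\pi$, then some maximizing sequence has no subsequence that converges after translations and boosts.
\end{itemize}
\end{thm}

The next theorem determines which case occurs, apart from finitely many values of $B$.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] If $B\notin\pi\N$, then $J_B>K_B/\pi$. In particular, \eqref{TT} has a maximizer.
\item[(ii)] There is an $N_0$ such that if $B=N\pi$ for an integer $N\ge N_0$, then $J_B=K_B/\pi$ and \eqref{TT} has no maximizer.
\end{itemize}
\end{thm}

For the torus, define
$$
I_{B,p}=\sup\Big\{\int_0^B\!\!\int_\T|e^{it\partial_y^2}f|^p\,dy\,dt:\ \|f\|_{L^2(\T)}=1\Big\}.
$$

\begin{thm}\label{torus}
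For every $p\in(2,6)$ there is a $B_p>0$ with the following property. If $0<B<B_p$, then every maximizing sequence for $I_{B,p}$ has a subsequence which, after boosts, converges in $L^2(\T)$ to a maximizer.
\end{thm}

\section{Preliminary results}

For $F\in L^2(\widehat M\times\widehat M)$ we use the variables $s=\zeta+\zeta'$ and $q=(q_1,q_2)=\zeta-\zeta'$, and set
$$
\cB F(t,s)=\frac1{2\pi}\int F(\zeta,s-\zeta)\,e^{-it|q|^2/2}\,d\zeta .
$$
This is defined first for $F$ of compact support, and then by continuity. Norms and inner products of $\cB F$ are taken in $L^2([0,B]\times\widehat M)$. By Plancherel's theorem,
$$
\|T_tf\,T_tg\|_{L^2([0,B]\times M)}=\|\cB(\hat f\otimes\hat g)\|.
$$
For an integer $n\ge0$, let $\cB_nF=\cB(F1_{|q_2|=n})$.

\begin{lemma}\label{twobody}
There is an absolute constant $C$ for which the following hold.
\begin{itemize}
\item[(i)] If $F$ vanishes for $|q_1|<R$, then $\|\cB F\|^2\le\big(\frac14+\frac1{\pi R}\big)\|F\|^2$.
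\item[(ii)] If $\hat g$ is supported in $|\xi|\le\Lambda$ and $\hat h$ in $|\xi|\ge R$, where $R\ge2\Lambda\ge2$, then $\|\cB(\hat g\otimes\hat h)\|^2\le C(\Lambda/R)^{1/2}\|g\|^2\|h\|^2$.
\item[(iii)] For all $F$ and $G$, we have $\|\cB F\|^2\le C(1+B^{1/2})\|F\|^2$ and
$$
\Big|\langle\cB F,\cB G\rangle-\sum_n\langle\cB_nF,\cB_nG\rangle\Big|\le C(1+B^{1/4})\|F\|\|G\|.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s$. Then $q=2\zeta-s$ ranges over $\R\times(s_2+2\Z)$. Let $\kappa(\omega)\,d\omega$ be the image, under $\omega=|q|^2/2$, of the measure $d\zeta$ restricted to the set where $F(\zeta,s-\zeta)\ne0$. Thus $\kappa(\omega)$ is the sum of $1/(2|q_1|)$ over the points of that set with $|q|^2=2\omega$. For a unit vector $\chi\in L^2(0,B)$ put $H(\omega)=\int_0^B\overline{\chi(t)}e^{-it\omega}dt$, so that $\int|H|^2=2\pi$ and $|H|^2\le B$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
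|\langle\cB F(\cdot,s),\chi\rangle|^2\le\frac1{4\pi^2}\int|F(\zeta,s-\zeta)|^2d\zeta\ \int|H|^2\kappa\,d\omega .
\end{equation}
In particular, if $\kappa\le\kappa_0$ for all $s$, then $\|\cB F\|^2\le(\kappa_0/2\pi)\|F\|^2$.

In case (i), $\kappa$ is at most the sum of $(2\omega-q_2^2)^{-1/2}$ over those $q_2\in s_2+2\Z$ for which $2\omega-q_2^2\ge R^2$. The summand increases with $|q_2|$. The two outermost terms are at most $1/R$ each, and the others add up to at most $\frac12\int_{r^2<2\omega}(2\omega-r^2)^{-1/2}dr=\pi/2$. Hence $\kappa\le\pi/2+2/R$.

In case (ii), $|q_1|$ lies in an interval $[a,a+4\Lambda]$ with $a=a(s)\ge R/2\ge\Lambda$. For given $\omega$ this confines $q_2^2$ to an interval of length at most $Ca\Lambda$, which leaves at most $C(a\Lambda)^{1/2}$ values of $q_2$. Hence $\kappa\le C(\Lambda/a)^{1/2}$.

For (iii), write $F^0=F1_{|q_1|<1/2}$ and $F^1=F-F^0$, and similarly for $G$. Part (i) gives
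$$
\|\cB F^1\|^2+\sum_n\|\cB_nF^1\|^2\le C\|F\|^2 .
$$
On the lines $|q_2|=n$ we have $\kappa\le C(\omega-n^2/2)^{-1/2}$. Splitting the last integral in \eqref{CS} at $\omega=n^2/2+1/B$ gives
$$
\sum_n\|\cB_nF^0\|^2\le CB^{1/2}\|F\|^2 .
$$
If $n\ne n'$, the values of $\omega$ occurring in $\cB_nF^0$ and in $\cB_{n'}G^0$ differ by at least $|n^2-n'^2|/4\ge|n-n'|^2/4$. Integrating in $t$, and using Cauchy--Schwarz on $|q_1|<1/2$, we get
$$
\sum_{n\ne n'}|\langle\cB_nF^0,\cB_{n'}G^0\rangle|\le C\sum_{n\neq n'}\frac{\|F1_{|q_2|=n}\|\,\|G1_{|q_2|=n'}\|}{|n-n'|^2}\le C\|F\|\|G\|.
$$
The last two estimates give $\|\cB F^0\|^2\le C(1+B^{1/2})\|F\|^2$, and so the first assertion. For the second, the last estimate handles the pair $(F^0,G^0)$. In each of the other three pairs we bound the inner product and the sum over $n$ separately, by Cauchy--Schwarz.
\end{proof}

It follows that $J_B<\infty$ and that $W_B$ is Lipschitz on bounded sets. For $f^1,\dots,f^4\in L^2(M)$ with finitely many nonzero modes, put $u^j_k=S_tf^j_k$ and
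\begin{equation}\label{defD}
D_B(f^1,\dots,f^4)=\frac1{2\pi}\sum_k\sum_{lm\ne0}\int_0^B\!\!\int_\R u^1_k\,u^2_{k+l+m}\,\overline{u^3_{k+l}\,u^4_{k+m}}\;e^{-2ilmt}\,dx\,dt .
\end{equation}
We write $D_B(f)=D_B(f,f,f,f)$ and $\rho_f(t,x)=\sum_k|S_tf_k(x)|^2$.

\begin{lemma}\label{decomp}
\begin{itemize}
\item[(i)] The form $D_B$ extends continuously to $L^2(M)$, with
$$
|D_B(f^1,\dots,f^4)|\le C(1+B^{1/4})\prod_j\|f^j\| .
$$
\item[(ii)] For every $f$ we have $\int_0^B\int_\R\rho_f^2\le K_B\|f\|^4$ and
\begin{equation}\label{WD}
W_B(f)=\frac1\pi\int_0^B\!\!\int_\R\rho_f^2-\frac1{2\pi}\sum_kV_B(f_k)+D_B(f).
\end{equation}
\item[(iii)] Suppose that $\hat f$ is supported in $|\xi|\le\Lambda$, and let $a_k=\|f_k\|$. Then the $(k,l,m)$ term of $D_B(f)$ has modulus at most $C_{\Lambda,B}\,a_ka_{k+l}a_{k+m}a_{k+l+m}/|lm|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=\hat f^1\otimes\hat f^2$ and $G=\hat f^3\otimes\hat f^4$. The sum \eqref{defD}, taken over all $l$ and $m$, equals $\langle\cB F,\cB G\rangle$. The two values of $|q_2|$ in a term are $|l+m|$ and $|l-m|$, and these agree exactly when $lm=0$. So (i) follows from Lemma \ref{twobody}(iii). Summing the terms with $l=0$ or $m=0$ gives \eqref{WD}, and the bound on $\rho_f$ is Minkowski's inequality. For (iii), integrate by parts once in $t$, and use Bernstein's inequality $\|S_tf_k\|_{L^4}+\|\partial_tS_tf_k\|_{L^4}\le C_\Lambda a_k$.
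\end{proof}

\begin{lemma}\label{sums}
Let $a,a'$ be nonnegative sequences on $\Z$ with $\|a\|_{\ell^2}\le1$, and let $A_{l,m}=\sum_ka'_ka_{k+l}a_{k+m}a_{k+l+m}$. Then for $R\ge1$,
$$
\sum_{\substack{lm\ne0\\ \max(|l|,|m|)>R}}\frac{A_{l,m}}{|lm|}\le CR^{-1/2}\|a'\|_{\ell^2},
\qquad
\sum_{lm\ne0}\frac{A_{l,m}}{|lm|}\le C\|a\|_{\ell^4}^2\|a'\|_{\ell^2}.
$$
\end{lemma}

\begin{proof}
For fixed $l$, $\sum_mA_{l,m}=(\sum_ka'_ka_{k+l})(\sum_ja_ja_{j+l})\le\|a'\|_{\ell^2}$. If $|m|\ge|l|$ and $|m|>R$, then $|lm|\ge R^{1/2}|l|^{3/2}$. Together with the symmetry in $l$ and $m$, this gives the first bound. Now let $\epsilon=\|a\|_{\ell^4}^4\le1$. Since
$$
A_{l,m}\le\|a'\|_{\ell^2}\|a\|_{\ell^6}^3\le\epsilon^{3/4}\|a'\|_{\ell^2},
$$
the remaining terms contribute at most $C(1+\log R)^2\epsilon^{3/4}\|a'\|_{\ell^2}$. Take $R=1/\epsilon$.
\end{proof}

We use two known facts about the line. The first is Kunze's theorem \cite{K}: every maximizing sequence for $K_1$ has a subsequence which, after translations and boosts, converges in $L^2(\R)$. The second is the bilinear estimate of \cite{OT}: if the supports of $\hat g$ and $\hat h$ are at distance at least $R$, then
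\begin{equation}\label{bil}
\|S_tg\,S_th\|_{L^2(\R^2)}\le CR^{-1/2}\|g\|\|h\|.
\end{equation}

\begin{lemma}\label{line}
There are $\delta_0>0$ and $C$ with the following property. Suppose that $\|\phi\|=1$ and $\delta=K_1-V_1(\phi)\le\delta_0$. Then, after a boost of $\phi$, there is a $\psi$ such that
$$
\|\psi\|_{H^4}\le C,\qquad\|\phi-\psi\|\le C\sqrt\delta,\qquad|w(1)-w(0)|\le C\sqrt\delta,
$$
where $w(t)=\|S_t\psi\|_{L^4}^4$.
\end{lemma}

\begin{proof}
Let $\cN(\phi)=\int_0^1S_{-t}(|S_t\phi|^2S_t\phi)\,dt$. The functional $K_1\|\phi\|^4-V_1(\phi)$ is nonnegative, and its second derivative is bounded on bounded sets. Its gradient is therefore bounded by a multiple of its square root:
\begin{equation}\label{EL}
\|\cN(\phi)-K_1\phi\|\le C\sqrt\delta .
\end{equation}
Let $m(\Lambda)=\|\hat\phi1_{|\xi|>\Lambda}\|$, and let $\eta>0$. By Kunze's theorem there are $\delta_0$ and $\Lambda_1$, depending only on $\eta$, such that $m(\Lambda_1)\le\eta$ after a boost.

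For $\Lambda\ge2\Lambda_1$, write $\phi=g_0+g_1+h$, where the three terms have frequencies in $|\xi|\le\Lambda_1$, $\Lambda_1<|\xi|\le\Lambda$ and $|\xi|>\Lambda$. Let $\chi$ be a unit vector with frequencies in $|\xi|>3\Lambda$. Then $\langle\cN(g_0+g_1),\chi\rangle=0$, so by \eqref{bil} and H\"older's inequality,
\begin{align*}
|\langle\cN(\phi),\chi\rangle|&\le C\int_0^1\!\!\int_\R|S_t\chi||S_th|\big(|S_tg_0|^2+|S_tg_1|^2+|S_th|^2\big)\\
&\le C(\Lambda^{-1}+\eta^2)\,m(\Lambda),
\end{align*}
with $C$ absolute. Fix $\eta$ small and then $\Lambda_0\ge2\Lambda_1$ large. Using \eqref{EL}, we obtain $m(3\Lambda)\le C\sqrt\delta+3^{-5}m(\Lambda)$ for $\Lambda\ge\Lambda_0$. Therefore
$$
m(3^j\Lambda_0)\le C\sqrt\delta+3^{-5j}\qquad(j\ge0).
$$
Let $j_0$ be the largest integer with $3^{-5j_0}\ge\sqrt\delta$, with $j_0=\infty$ if $\delta=0$. Let $\psi$ be the part of $\phi$ with $|\xi|\le3^{j_0}\Lambda_0$. Then $\|\phi-\psi\|\le C\sqrt\delta$. Also $m(3^j\Lambda_0)\le C3^{-5j}$ for $j\le j_0$, which bounds $\psi$ in $H^4$.

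Since $\cN$ is locally Lipschitz, \eqref{EL} holds for $\psi$ as well. The last assertion now follows from
$$
w(1)-w(0)=\frac d{ds}\Big|_{s=0}V_1(S_s\psi)=4\operatorname{Re}\langle\cN(\psi)-K_1\psi,\,i\psi''\rangle .\qedhere
$$
\end{proof}

For $0<b\le1$, let $v_b\in L^2(\T)$ be the unit vector whose Fourier coefficients are a positive multiple of $e^{-b^2k^2/2}$.

\begin{lemma}\label{theta}
Uniformly in $t$, we have $2\pi\|e^{it\partial_y^2}v_b\|_{L^4(\T)}^4=\Theta_b(t)+O(e^{-1/b^2})$, where
$$
\Theta_b(t)=\sum_{l,j\in\Z}e^{-b^2l^2/2}\,e^{-2(lt-\pi j)^2/b^2}.
$$
\end{lemma}

\begin{proof}
With $c^{-2}=\sum_ke^{-b^2k^2}$, the left side equals
$$
c^4\sum_{l,m}e^{-b^2(l^2+m^2)/2}e^{-2ilmt}\sum_ke^{-2b^2(k+(l+m)/2)^2}.
$$
By Poisson summation, $c^4$ times the inner sum is $(b/\sqrt{2\pi})(1+O(e^{-4/b^2}))$. Poisson summation in $m$ then gives $\Theta_b$.
\end{proof}

\section{Proof of Theorem \ref{crit}}

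We begin with (ii) and (iii). Take a unit vector $\phi\in L^2(\R)$ with $\hat\phi$ compactly supported. Let $f_k=n^{-1/2}\phi$ for $1\le k\le n$, and $f_k=0$ otherwise. By Lemmas \ref{decomp} and \ref{sums}, $W_B(f)\to V_B(\phi)/\pi$ as $n\to\infty$. A diagonal choice gives unit vectors $f$ along which $W_B(f)\to K_B/\pi$ and $\sup_k\|f_k\|\to0$. This proves that $J_B\ge K_B/\pi$. It also proves (iii), because $\sup_k\|f_k\|$ is continuous and is unchanged by translations and boosts.

Next let $\phi_b(x)=(\pi b^2)^{-1/4}e^{-x^2/(2b^2)}$. Then
$$
w_b(t):=\|S_t\phi_b\|_{L^4}^4=\big(2\pi(b^2+4t^2/b^2)\big)^{-1/2},\qquad\int_\R w_b^2\,dt=\frac14 .
$$
Keeping the terms with $j=0$ in $\Theta_b$, and using Poisson summation once more, we get
$$
\Theta_b(t)\ge\sum_le^{-l^2(b^2+4t^2/b^2)/2}\ge\max\{1,\,2\pi w_b(t)\}.
$$
For $|t|\ge b$, $w_b(t)$ is comparable to $b/|t|$. So for small $b$, the function $f=T_{-B/2}(\phi_b\otimes v_b)$ satisfies
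\begin{align*}
W_B(f)&\ge\int_{|t|<b}w_b^2\,dt+\frac1{2\pi}\int_{b<|t|<B/2}w_b\,dt-O(e^{-1/b^2})\\
&\ge\frac14+c\,b\log\frac B{2b}-Cb .
\end{align*}
This exceeds $1/4$ when $b$ is small, and (ii) is proved.

For (i), let $f_n$ be a maximizing sequence. We pass to subsequences without comment. We use the following elementary fact. Suppose that probability measures $\mu_n$ on $\R$ converge vaguely to a measure of total mass $\alpha$. Then for every $\epsilon>0$, every sufficiently large $\Lambda$ and every $R>\Lambda$,
\begin{equation}\label{helly}
\alpha-\epsilon\le\mu_n([-\Lambda,\Lambda])\le\mu_n([-R,R])\le\alpha+\epsilon\quad\text{for all large }n.
\end{equation}

\medskip\noindent\emph{Step 1: tightness in $\xi$.}
Let $\mu_n$ be the distribution of $\xi$ under $|\hat f_n|^2d\zeta$. Suppose that $\sup_c\mu_n([c,c+1])\to0$. Then for each $R$, the part of $\hat f_n\otimes\hat f_n$ with $|q_1|<R$ tends to zero in $L^2$. Lemma \ref{twobody}(i) and (iii) give $J_B\le\frac14+\frac1{\pi R}$ for all $R$, which contradicts (ii).

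After boosts, therefore, $\mu_n$ has a vague limit of mass $\alpha>0$. Take $\epsilon,\Lambda,R$ as in \eqref{helly}, and let $g_n$ and $h_n$ be the parts of $f_n$ with $|\xi|\le\Lambda$ and $|\xi|>R$. Then $\|f_n-g_n-h_n\|^2\le2\epsilon$. The inequality $|v+w|^4\le|v|^4+|w|^4+C|vw|(|v|^2+|w|^2)$ and Lemma \ref{twobody}(ii) give
$$
W_B(g_n+h_n)\le J_B\big(\|g_n\|^4+\|h_n\|^4\big)+C_B(\Lambda/R)^{1/4}.
$$
Let $n\to\infty$, then $R\to\infty$, then $\epsilon\to0$. We get $1\le\alpha^2+(1-\alpha)^2$, so $\alpha=1$.

\medskip\noindent\emph{Step 2: tightness in $k$.}
Let $P_\Lambda$ be the projection onto $|\xi|\le\Lambda$. By Step 1, $\sup_n\|f_n-P_\Lambda f_n\|\to0$ as $\Lambda\to\infty$. Suppose that $\sup_k\|(f_n)_k\|\to0$. Then $D_B(P_\Lambda f_n)\to0$ for each $\Lambda$, by Lemmas \ref{decomp}(iii) and \ref{sums}. Hence \eqref{WD} gives $J_B\le K_B/\pi$, contrary to hypothesis.

After boosts in $y$, therefore, the distribution of $k$ has a vague limit of mass $\alpha>0$. Apply \eqref{helly} to this distribution, with $\Lambda$ so large that also $\|f_n-P_\Lambda f_n\|^2\le\epsilon$. Let $g_n$ and $h_n$ be the parts of $P_\Lambda f_n$ with $|k|\le\Lambda$ and $|k|>R$. A term of $D_B(g_n+h_n)$ which involves both $g_n$ and $h_n$ must have $\max(|l|,|m|)>R-\Lambda$. By Lemmas \ref{decomp} and \ref{sums},
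$$
W_B(g_n+h_n)\le W_B(g_n)+W_B(h_n)+\frac2\pi\int_0^B\!\!\int_\R\rho_{g_n}\rho_{h_n}+C_{\Lambda,B}(R-\Lambda)^{-1/2}.
$$
The integral is at most $K_B\|g_n\|^2\|h_n\|^2$. Taking limits as before, we find
$$
J_B\le J_B\big(\alpha^2+(1-\alpha)^2\big)+\frac{2K_B}\pi\,\alpha(1-\alpha).
$$
Since $J_B>K_B/\pi$, this forces $\alpha=1$.

\medskip\noindent\emph{Step 3: convergence.}
Let $\Pi_\Lambda$ be the projection onto $|\zeta|\le\Lambda$. We now know that $\sup_n\|f_n-\Pi_\Lambda f_n\|\to0$ as $\Lambda\to\infty$. For a fixed large $\Lambda$ and all large $n$,
$$
\tfrac12J_B\le W_B(\Pi_\Lambda f_n)\le B\sup_{[0,B]\times M}|T_t\Pi_\Lambda f_n|^2 .
$$
After translations, there are $t_n\to t_0$ in $[0,B]$ such that $|T_{t_n}\Pi_\Lambda f_n(0)|\ge c>0$. We may assume that $f_n\rightharpoonup f$. The functional $g\mapsto T_t\Pi_\Lambda g(0)$ is norm-continuous in $t$, so $\alpha=\|f\|^2>0$.

For every $\Lambda$, $T_t\Pi_\Lambda f_n\to T_t\Pi_\Lambda f$ pointwise and boundedly. By tightness, $T_tf_n\to T_tf$ locally in $L^2$, and so almost everywhere along a subsequence. The Brezis--Lieb lemma \cite{BL} gives
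$$
J_B=W_B(f)+\lim_{n\to\infty}W_B(f_n-f)\le J_B\big(\alpha^2+(1-\alpha)^2\big).
$$
Hence $\alpha=1$. Thus $f_n\to f$ in $L^2(M)$, and $f$ is a maximizer.\qed

\section{Existence of maximizers}

In this section we prove Theorem \ref{main}(i). Let $\beta=B/\pi$ and $\gamma=\frac12\operatorname{dist}(\beta,\Z)>0$. Constants may depend on $B$.

By Kunze's theorem, Lemma \ref{line} with $\delta=0$, and scaling, there is a unit vector $\phi\in H^4(\R)$ for which $w(t)=\|S_t\phi\|_{L^4}^4$ satisfies
$$
w\in C^2,\qquad\int_0^Bw\,dt=K_B,\qquad w(0)=w(B)=:w_0>0 .
$$
We test with $f=\phi\otimes e^{-ib\partial_y^2}v_b$, whose periodic factor focuses at time $b$. By Lemma \ref{theta},
\begin{equation}\label{test}
2\pi W_B(f)\ge K_B+2\sum_{l\ge1}e^{-b^2l^2/2}X_l-O(e^{-1/b^2}),
\end{equation}
where
$$
X_l=\sum_j\int_0^Bw(t)\,e^{-2(l(t-b)-\pi j)^2/b^2}\,dt .
$$
Let $h=\pi/l$ and $\tau=b+b\sigma/(2l)$, and let $\mathbb E$ denote the average over a standard Gaussian variable $\sigma$. The substitution $t=\tau+jh$ shows that $X_l$ is an average of Riemann sums:
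$$
X_l=\frac b{\sqrt{2\pi}}\ \mathbb E\Big[h\sum_j(w1_{[0,B]})(\tau+jh)\Big].
$$
Write $\{\cdot\}$ for the fractional part. For almost every $\tau$, the Euler--Maclaurin formula says that the expression in brackets equals
$$
K_B+hw_0\big(1-\{(B-\tau)/h\}-\{\tau/h\}\big)+O(h^2),
$$
with an error uniform in $\tau$. Put $x_l=\tau/h=(lb+b\sigma/2)/\pi$. Then
\begin{equation}\label{Xl}
X_l=\frac b{\sqrt{2\pi}}\Big(K_B+\frac{\pi w_0}l\,(P_l-Q_l)+O(l^{-2})\Big),
\end{equation}
where $P_l=\mathbb E\big[1-\{l\beta-x_l\}\big]\ge0$ and $Q_l=\mathbb E\{x_l\}$.

We have $\{x\}\le|x|+1_{x<0}$, and $x_l<0$ only when $\sigma<-2l$. Hence $Q_l\le Clb+e^{-2l^2}$, and
$$
\sum_{l\ge1}e^{-b^2l^2/2}\,\frac{Q_l}l\le C .
$$
For fixed $\sigma$, consecutive values of $l\beta-x_l$ differ by $\beta-b/\pi$. When $b$ is small, this number is at distance at least $\gamma$ from $\Z$. The two corresponding values of $1-\{l\beta-x_l\}$ are then positive and differ by at least $\gamma$. Hence $P_l+P_{l+1}\ge\gamma$, and
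$$
\sum_{l\ge1}e^{-b^2l^2/2}\,\frac{P_l}l\ge c\gamma\log\frac1b .
$$
Finally, Poisson summation gives $2\sum_{l\ge1}e^{-b^2l^2/2}\ge\sqrt{2\pi}/b-1$. Inserting \eqref{Xl} and these three estimates into \eqref{test}, we obtain
$$
2\pi W_B(f)\ge2K_B+c\gamma w_0\,b\log\frac1b-Cb .
$$
For small $b$ the right side exceeds $2K_B$. Thus $J_B>K_B/\pi$, and Theorem \ref{crit}(i) provides a maximizer.\qed

\section{Nonexistence of maximizers}

We now prove Theorem \ref{main}(ii). Let $B=N\pi$. By Theorem \ref{crit}(ii), it is enough to show that $W_B(f)<K_B/\pi$ for every unit vector $f$ when $N$ is large. In this section all constants are absolute, $K=K_1$, $V=V_1$, and space-time integrals are over $[0,1]\times\R$.

Write $f(x,y)=B^{-1/4}g(B^{-1/2}x,y)$. After rescaling time, \eqref{WD} becomes
$$
2\pi B^{-1/2}W_B(f)=2\iint\rho_g^2-\sum_kV(g_k)+E(g,g,g,g),
$$
where, with $u^j_k=S_tg^j_k$,
$$
E(g^1,\dots,g^4)=\sum_k\sum_{lm\ne0}\iint u^1_k\,u^2_{k+l+m}\,\overline{u^3_{k+l}\,u^4_{k+m}}\;e^{-2\pi iNlmt}.
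$$
By Lemma \ref{decomp}(i),
\begin{equation}\label{Esmall}
|E(g^1,\dots,g^4)|\le CN^{-1/4}\prod_j\|g^j\|.
\end{equation}
Suppose that $\|f\|=1$ and $W_B(f)\ge K_B/\pi$, and set $\delta=K-\iint\rho_g^2\ge0$. Then
\begin{equation}\label{contra}
2\delta+\sum_kV(g_k)\le E(g,g,g,g).
\end{equation}
In particular, $\delta\le CN^{-1/4}$.

\medskip\noindent\emph{Step 1: $g$ is close to a smooth product.}
Take a Schmidt decomposition $g=\sum_j\sqrt{\lambda_j}\,\phi_j\otimes e_j$. Here $\{\phi_j\}\subset L^2(\R)$ and $\{e_j\}\subset L^2(\T)$ are orthonormal, $\lambda_1\ge\lambda_2\ge\dots\ge0$, and $\sum_j\lambda_j=1$. Then $\rho_g=\sum_j\lambda_j|S_t\phi_j|^2$.

Let $Y_{ij}=\iint|S_t\phi_i|^2|S_t\phi_j|^2$. For $i\ne j$, averaging the inequality $V(\phi_i+e^{\sqrt{-1}\,\theta}\phi_j)\le4K$ over $\theta$ gives $Y_{ii}+Y_{jj}+4Y_{ij}\le4K$. Since $2Y_{ij}\le Y_{ii}+Y_{jj}$, we get $Y_{ij}\le2K/3$. As $\sum_j\lambda_j^2\le\lambda_1$, it follows that
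$$
\delta=\sum_{i,j}\lambda_i\lambda_j(K-Y_{ij})\ge\frac K3(1-\lambda_1)+\lambda_1^2\big(K-V(\phi_1)\big).
$$
So for large $N$, both $1-\lambda_1$ and $K-V(\phi_1)$ are at most $C\delta$.

A boost of $g$ in $x$ changes none of the terms in \eqref{contra}. We may therefore apply Lemma \ref{line} to $\phi_1$, and obtain
$$
g=G+r,\qquad G_k=c_k\psi,\qquad\sum_k|c_k|^2=1,\qquad\|r\|^2\le C\delta .
$$
Here $\|\psi\|_{H^4}\le C$, $V(\psi)\ge K/2$, and $w(t)=\|S_t\psi\|_{L^4}^4$ satisfies $|w(1)-w(0)|\le C\sqrt\delta$. Put $a_k=|c_k|$ and $\epsilon=\sum_ka_k^4>0$.

\medskip\noindent\emph{Step 2: the oscillatory part.}
Expand $E(G+r,\dots,G+r)$. By \eqref{Esmall}, the terms containing $r$ at least twice contribute at most $CN^{-1/4}\delta$.

For the term without $r$, we integrate by parts twice. The exponential equals $1$ at both endpoints, because $N$ is an integer. Hence
$$
\Big|\int_0^1w(t)e^{-2\pi iNlmt}dt\Big|\le\frac{C\sqrt\delta}{N|lm|}+\frac C{N^2l^2m^2}.
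$$
Lemma \ref{sums} and the bound $\sum_ka_ka_{k+l}a_{k+m}a_{k+l+m}\le\epsilon$ now give
$$
|E(G,G,G,G)|\le CN^{-1}\big(\sqrt{\delta\epsilon}+\epsilon\big).
$$

It remains to treat the four terms containing $r$ once. The map $t\mapsto S_{-t}(|S_t\psi|^2S_t\psi)$ is bounded in $C^1([0,1];L^2)$, since $\psi$ is bounded in $H^4$. One integration by parts gives
$$
\Big|\iint S_tr_k\ \overline{|S_t\psi|^2S_t\psi}\ e^{\pm2\pi iNlmt}\Big|\le\frac{C\|r_k\|}{N|lm|}.
$$
By shifting $k$ and changing the signs of $l$ and $m$, we can arrange in each of the four terms that $r$ carries the index $k$. Lemma \ref{sums}, with $a'_k=\|r_k\|$, then bounds each of them by $CN^{-1}\sqrt{\delta\epsilon}$. Altogether,
\begin{equation}\label{upper}
E(g,g,g,g)\le CN^{-1/4}(\delta+\epsilon).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Since $c_k\psi=g_k-r_k$, we have
$$
\epsilon V(\psi)\le8\sum_kV(g_k)+8K\sum_k\|r_k\|^4\le8\sum_kV(g_k)+C\delta^2 .
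$$
Combining this with \eqref{contra} and \eqref{upper} gives
$$
2\delta+\frac K{16}\,\epsilon\le C\delta^2+CN^{-1/4}(\delta+\epsilon).
$$
Because $\delta\le CN^{-1/4}$ and $\epsilon>0$, this is impossible for large $N$.\qed

\section{Other exponents on the torus}

In this section $U_t=e^{it\partial_y^2}$, $0<B\le1$, and space-time integrals are over $[0,B]\times\T$ unless indicated. Constants may depend on the exponents, but not on $B$. We use \cite[Corollary 1.2]{DF}, which states that for $2<q<6$,
\begin{equation}\label{DF}
\|U_tf\|_{L^q([0,2\pi]\times\T)}\le C_q\|f\|_{L^2(\T)} .
\end{equation}
When $p\le4$ we need it only for $q\le4$, where it is due to Bourgain \cite{Bo}.

\begin{lemma}\label{short}
Let $2<p<6$.
\begin{itemize}
\item[(i)] $I_{B,p}$ is comparable to $B^{(6-p)/4}$.
\item[(ii)] For each $\theta\in(0,p)$ there is a $\nu>0$ such that, whenever the Fourier supports of $g$ and $h$ are at distance at least $1/B$,
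$$
\iint|U_tg|^\theta|U_th|^{p-\theta}\le CB^{\nu}I_{B,p}\,\|g\|^\theta\|h\|^{p-\theta}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=\lfloor B^{-1/2}\rfloor$ and $u=U_tf$, and let $u_r$ be the part of $u$ with frequencies congruent to $r$ modulo $n$. Then
$$
\sum_{j=0}^{n-1}|u(t,y+2\pi j/n)|^2=n\sum_{r=0}^{n-1}|u_r(t,y)|^2 .
$$
By Minkowski's inequality, it follows that $\iint|u|^p\le n^{p/2-1}(\sum_r\|u_r\|_{L^p}^2)^{p/2}$. Also $|u_r(t,y)|=|\tilde u_r(n^2t,n(y-2rt))|$ for a solution $\tilde u_r$ with the same mass as $u_r$. So \eqref{DF} gives $\|u_r\|_{L^p}^p\le Cn^{-2}\|u_r(0)\|^p$, and hence $I_{B,p}\le Cn^{p/2-3}$. For the lower bound, take $f$ with equal coefficients on $1\le k\le n$. Then $|u|\ge c\sqrt n$ for $|y|\le c/n$ and $0\le t\le c/n^2$. This proves (i).

For (ii), normalize $g$ and $h$. Up to a factor of modulus one, the $s$th Fourier coefficient of $U_tg\,U_th$ is a sum of exponentials $e^{-itq^2/2}$ with $q\equiv s\pmod 2$ and $|q|\ge1/B$. For each sign of $q$, the frequencies $q^2/2$ are $1/B$-separated. The mean value inequality of \cite{MV} says that $\int_0^B|\sum_jc_je^{i\omega_jt}|^2dt\le(B+2\pi/R)\sum_j|c_j|^2$ for $R$-separated $\omega_j$. It gives
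$$
\iint|U_tg\,U_th|^2\le CB .
$$
For small $\nu>0$, write $(\theta,p-\theta)=2\nu(2,2)+(1-2\nu)(\theta_1,\theta_2)$, where $\theta_1,\theta_2>0$ and $p_1=\theta_1+\theta_2\in(2,6)$. By H\"older's inequality and part (i) with the exponent $p_1$, the integral in (ii) is at most
$$
CB^{2\nu}B^{(1-2\nu)(6-p_1)/4}=CB^{\nu}B^{(6-p)/4}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Write $I=I_{B,p}$, and let $f_n$ be a maximizing sequence. After boosts, we may assume that the positive frequencies of $f_n$ carry at most half of its mass, and likewise the negative frequencies. Pass to a subsequence with $f_n\rightharpoonup f$, and let $\alpha=\|f\|^2$. Write $r_n=f_n-f=r_n^++r_n^-$, where $r_n^+$ is the part with $k>0$. We may assume that $\|r_n^\pm\|^2\to\alpha_\pm$. Then $\alpha_\pm\le1/2$ and $\alpha+\alpha_++\alpha_-=1$.

Each Fourier coefficient of $r_n$ tends to zero, and $f$ is a limit of trigonometric polynomials. Hence Lemma \ref{short}(ii) holds, up to an error tending to zero as $n\to\infty$, for any two of $f,r_n^+,r_n^-$, and also for the pair $f,r_n$. Below, $\nu$ is the least of the exponents it gives for $\theta=1$ and $\theta=2$.

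The inequality $|z_1+z_2+z_3|^p\le\sum_i|z_i|^p+C\sum_{i\ne j}|z_i||z_j|^{p-1}$ gives
$$
I\le I\big(\alpha^{p/2}+\alpha_+^{p/2}+\alpha_-^{p/2}\big)+CB^\nu I\le I\max\{\alpha,\tfrac12\}^{p/2-1}+CB^\nu I .
$$
For small $B$ this implies that $1-\alpha\le CB^\nu$.

Next we apply the inequality
$$
|z+z'|^p\le|z|^p+p|z|^{p-2}\operatorname{Re}(\bar zz')+C\big(|z|^{p-2}|z'|^2+|z'|^p\big)
$$
with $z=U_tf$ and $z'=U_tr_n$. The integral of the linear term tends to zero, because $U_tr_n\rightharpoonup0$ in $L^p$. Using $\alpha^{p/2}\le\alpha$, we obtain
$$
1-\alpha\le C\big(B^\nu+(1-\alpha)^{p/2-1}\big)(1-\alpha).
$$
If $B$ is small enough in terms of $p$, the factor multiplying $1-\alpha$ on the right is less than $1$. Then $\alpha=1$, so $f_n\to f$ in $L^2(\T)$ and $f$ is a maximizer.
\end{proof}

\section{Stability of sets of ground-state solutions}

Let $M_L=\R\times(\R/L\Z)$, and let $T^L_t$ be the Schr\"odinger group on $L^2(M_L)$. The cubic dispersion-managed equation with zero average dispersion is
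\begin{equation}\label{DM}
i\partial_su+\int_0^1T^L_{-t}\big(|T^L_tu|^2T^L_tu\big)\,dt=0 .
\end{equation}
The map $f(z)=\frac L{2\pi}u\big(\frac L{2\pi}z\big)$ is an isometry of $L^2(M_L)$ onto $L^2(M)$, and
\begin{equation}\label{scale}
H_L(u):=\int_0^1\!\!\int_{M_L}|T_t^Lu|^4=W_B(f),\qquad B=(2\pi/L)^2 .
\end{equation}
By \eqref{TT} and H\"older's inequality, the nonlinearity in \eqref{DM} is locally Lipschitz on $L^2(M_L)$. It is a multiple of the gradient of $H_L$, so solutions conserve $H_L$. They also conserve the $L^2$ norm, and hence exist for all $s$.

For $\lambda>0$, let $\mathcal G_{L,\lambda}$ be the set of maximizers of $H_L$ subject to $\|u\|^2=\lambda$. Each $\phi\in\mathcal G_{L,\lambda}$ gives a ground-state solution $e^{i\lambda J_Bs}\phi$ of \eqref{DM}. On $\R^2$ the corresponding set is empty \cite{S}.

\begin{thm}
Let $L>0$ and $\lambda>0$.
\begin{itemize}
\item[(i)] If $4\pi/L^2$ is not an integer, then $\mathcal G_{L,\lambda}$ is nonempty and stable. That is, for every $\epsilon>0$ there is a $\delta>0$ such that each solution of \eqref{DM} which starts within $L^2$ distance $\delta$ of $\mathcal G_{L,\lambda}$ stays within distance $\epsilon$ of it for all $s\in\R$.
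\item[(ii)] If $4\pi/L^2$ is an integer $N\ge N_0$, then $\mathcal G_{L,\lambda}$ is empty.
\end{itemize}
\end{thm}

\begin{proof}
Since $B/\pi=4\pi/L^2$, the assertions about existence follow from \eqref{scale} and Theorem \ref{main}. For stability we use the argument of Cazenave and Lions \cite{CL}. Let $u_n$ be solutions whose initial data approach $\mathcal G_{L,\lambda}$, and let $s_n$ be arbitrary times. By the conservation laws, the functions $u_n(s_n)$, rescaled and normalized, form a maximizing sequence for $J_B$. By Theorems \ref{crit}(i) and \ref{main}(i), a subsequence converges to a maximizer after translations and boosts. These maps are isometries which preserve $\mathcal G_{L,\lambda}$. So the distance from $u_n(s_n)$ to $\mathcal G_{L,\lambda}$ tends to zero along that subsequence, which rules out instability.
\end{proof}

\end{document}
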